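# Almost normal bridge surfaces without thin position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson proved that, for each $b$, an irreducible knot exterior has a triangulation in which every weakly incompressible bridge surface with at most $b$ bridges can be made almost normal. We give a short, self-contained proof that uses neither thin position nor sweep-outs. It needs fewer hypotheses, and it also proves the Rubinstein–Stocking theorem.

## 1. Introduction

An arc in a triangle is *normal* if it joins different edges. A *normal disc* in a tetrahedron is a properly embedded disc whose boundary consists of normal arcs and meets each edge at most once. It is a triangle or a quadrilateral. A surface is *almost normal* if it meets the tetrahedra in normal discs, with exactly one exceptional piece. That piece is either an *octagon* (a disc bounded by eight normal arcs) or two normal discs joined by a tube parallel to an edge.

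A separating surface is *weakly incompressible* if any two compressing discs on opposite sides intersect. It is *strongly irreducible* if it also has a compressing disc on each side.

A *bridge surface with $n$ bridges* for a knot $K\subset M$ is a Heegaard surface $S$ such that $K$ meets each handlebody in a boundary-parallel system of $n$ arcs. Write $M_K$ for the exterior of $K$, and $S_K=S\cap M_K$.

**Theorem A.** *Let $K$ be a knot in a closed, connected, orientable 3-manifold $M$, with $M_K$ irreducible. For every integer $b$ there is a triangulation of $M_K$ with the following property. If $S$ is a bridge surface with at most $b$ bridges and $S_K$ is weakly incompressible, then $S_K$ is properly isotopic to an almost normal surface.*

This is the main theorem of Wilson [W]. His 2007 statement also assumes that $M$ is irreducible and that $S$ gives an irreducible Heegaard splitting. We need neither assumption. We deduce Theorem A from the following.

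**Theorem B.** *Let $T$ be a triangulation of a compact, connected, orientable, irreducible 3-manifold $X$ other than a ball. Let $F\subset X$ be a connected, separating, properly embedded, strongly irreducible surface that does not lie in a ball in $\operatorname{int}X$. Suppose that $\partial F$ consists of normal arcs and meets each edge of $T$ at most once. Then $F$ is isotopic rel boundary to an almost normal surface.*

The boundary may be empty. So Theorem B includes the theorem of Rubinstein [R] and Stocking [S] that strongly irreducible Heegaard surfaces of closed, orientable, irreducible manifolds other than $S^3$ can be made almost normal.

### Earlier proofs

Wilson follows Stocking. He cuts along a maximal family of normal spheres, and then repeatedly applies thin position, edge slides and normalization until Kneser–Haken finiteness stops the process. He also uses results of Frohman and Tomova and the classification of Heegaard splittings of products. King [K] shortened the closed case, still using thin position and Kneser–Haken finiteness. Related results for surfaces with boundary are in [B1, C, J].

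The simplest earlier argument we know is that of Bachman, Derby-Talbot and Sedgwick [BDS], extended to higher topological index in [B2]. They allow any triangulation, but assume that $\partial X$ is incompressible and that the surface is also $\partial$-strongly irreducible. Neither is a hypothesis of Theorem A. They treat the skeleta in turn. For the edges they use thin position for sequences of compressions. For the faces they use a generic one-parameter family, with a case analysis of saddle tangencies.

### What is new

We keep the skeleton-by-skeleton plan of [BDS] and make three changes.

1. **One surface of least weight replaces thin position** (Lemma 1). There are no sequences of surfaces to compare, and the only complexity is an integer.
2. **One minimal intersection number replaces the one-parameter family** (Lemma 2). No tangencies occur.
3. **The boundary stays fixed and meets each edge at most once.** Boundary compressions then never arise. The bound $b$ is used only to arrange this.

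Lemma 1 uses the argument of Newman's diamond lemma [N], which Hog-Angeloni and Matveev [HM] applied to uniqueness problems for 3-manifolds. We apply it where uniqueness fails: a smallest failure is the surface we want. Our "tight" condition is the disconnectedness of the relative disc complex in [BDS]. Steps (a)–(c) of Lemma 1 have counterparts there, and (b) is the usual connectivity argument for disc complexes [M]. Lemmas 3 and 4 are short versions of known local arguments; compare [T, K, BDS].

None of these results is assumed. We use only general position, regular neighbourhoods and the irreducibility of handlebodies.

## 2. Set-up

Sections 2–5 prove Theorem B. The triangulation need not be simplicial. When arguing within one face or tetrahedron, we work in the model simplex, before identifications.

Let $T^i$ be the $i$-skeleton, and put $Y=\operatorname{int}X\setminus T^1$. This is an open handlebody, so it is irreducible.

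Call the two sides of $F$ positive and negative. A *position* is a surface $G$ transverse to $T^1$ that is obtained from $F$ by an isotopy rel boundary. The labels of the sides are carried along. The *weight* of $G$ is $|G\cap T^1|$, and we put $G^\circ=G\setminus T^1$. Two positions are *equivalent* if they are related by an ambient isotopy that fixes $\partial X$ and preserves $T^1$.

A *test disc* for $G$ is an embedded disc of one of two kinds.

* A *loop disc* is a disc $D\subset Y$ with $D\cap G=\partial D$, such that $\partial D$ bounds no disc in $G^\circ$.
* An *edge disc* is a disc $E\subset\operatorname{int}X$ whose boundary consists of two arcs with common ends, namely $E\cap G$ and $E\cap T^1$. The second arc, the *base*, lies in the interior of an edge.

The *trace* of a test disc is its intersection with $G$. Its *sign* is the side of $G$ on which it lies.

Any edge that meets $G$ twice is an interior edge, by the hypothesis on $\partial F$. This is why all the edge discs constructed below lie in $\operatorname{int}X$.

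We use two standard operations.

**Swapping.** Let $D\subset Y$ be a disc with $D\cap G=\partial D$, and suppose $\partial D$ bounds a disc $D^*\subset G$. The disc $D^*$ is unique, since $G$ is not a sphere. The sphere $D\cup D^*$ bounds a ball. This ball meets $G$ only in $D^*$, because $G\setminus D^*$ is connected and $G$ does not lie in the ball. Hence
$$G/D:=(G\setminus D^*)\cup D$$
is a position. If $D$ is a loop disc, then $G/D$ has smaller weight than $G$. Otherwise the ball can be taken in $Y$, and $G/D$ is equivalent to $G$.

**Surgery.** Let $D$ be a loop disc, and let $\delta\subset Y$ be a disc whose interior misses $G\cup D$. Suppose $\partial\delta$ is either a circle in $\operatorname{int}D$, or the union of a proper arc $\delta\cap D$ of $D$ and an arc in $G$. Cut $D$ along $\delta\cap D$ and attach two parallel copies of $\delta$. At least one resulting component is a loop disc, since a band sum of two trivial curves in $G^\circ$ is trivial. This loop disc has the same sign as $D$ and can be pushed off $D$.

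## 3. The edges

Call a position $G$ *tight* if it has loop discs of both signs, and the traces of any two test discs of opposite signs meet at a point of $G^\circ$. Equivalence preserves tightness.

**Lemma 1.** *There is a tight position.*

*Proof.* If $D$ is a loop disc whose boundary is essential in $G$, define $G/D$ to be the symbol $+$ or $-$, according to the sign of $D$. Now $G/D$ is defined for every loop disc.

Form a directed graph whose vertices are the equivalence classes of positions and the two symbols. Draw an arrow $G\to G/D$ for each loop disc $D$ of $G$. Weight decreases along arrows between positions, so every vertex leads to a *sink*, that is, a vertex with no outgoing arrow. Both symbols are sinks.

Some position leads to two different sinks. To see this, take compressing discs $D_+,D_-$ on the two sides of $F$, with everything in general position. Remove each point of $T^1\cap D_\pm$ by a finger move of the edge, along an arc in $D_\pm$ and just past a point of $\partial D_\pm\setminus\partial D_\mp$. Applying the inverse isotopy to $F$ gives a position with arrows to both $+$ and $-$.

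**Choose $G$ of least weight among the positions that lead to two different sinks.** For each loop disc $D$ of $G$, the vertex $G/D$ then leads to exactly one sink, which we call $s(D)$. The function $s$ is not constant.

**(a) Disjoint loop discs $D,E$ have $s(D)=s(E)$.**

If both boundaries are essential in $G$, then $G/D=G/E$ by weak incompressibility. Otherwise, name the discs so that $\partial D$ bounds a disc $D^*\subset G$ missing $\partial E$. There are two possibilities.

* If $\partial E$ is essential in $G$, or bounds a disc in $G$ containing $D^*$, then $(G/D)/E=G/E$.
* If $\partial E$ bounds a disc in $G$ disjoint from $D^*$, then $(G/D)/E=(G/E)/D$.

Each operation here is an arrow or an equivalence. So $G/D$ and $G/E$ lead to a common vertex, and hence to the same sink.

**(b) Loop discs $D,E$ of the same sign have $s(D)=s(E)$.**

Make them transverse and induct on the number of components of $D\cap E$. If there are none, apply (a). Otherwise, surger $D$ along an innermost or outermost subdisc of $E$. This gives a loop disc $D'$ that misses $D$ and meets $E$ in fewer components. By (a) and induction, $s(D)=s(D')=s(E)$.

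Since $s$ is not constant, it follows that *loop discs of both signs exist, and $s$ takes different values on the two signs.*

**(c) The traces of test discs $E_+,E_-$ of opposite signs meet in $G^\circ$.**

For an edge disc $E$, let $\widehat E$ be the frontier of a small regular neighbourhood of $E$ in its side of $G$. This is a loop disc, and $G/\widehat E$ is the result of pushing $G$ across $E$. For a loop disc $E$, put $\widehat E=E$.

Suppose the traces do not meet in $G^\circ$. If $E_+$ and $E_-$ are disjoint, then $s(\widehat E_+)=s(\widehat E_-)$ by (a), a contradiction.

Otherwise they are edge discs whose bases are adjacent on an edge, and they meet only at the common end. Near their union, choose coordinates in which the edge is the $x$-axis, $G$ is the graph $z=x^3-x$, and $E_\pm$ are the two bounded regions between them in the plane $y=0$. Pushing $G$ across either disc gives a graph that crosses the axis once. The two results are equivalent: slide the crossing points together, then interpolate linearly between the graphs. Again $s(\widehat E_+)=s(\widehat E_-)$, a contradiction. ∎

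## 4. The faces

**Lemma 2.** *Every tight position $G$ is equivalent to one that meets the faces only in normal arcs.*

*Proof.* At first we fix $G$ and move the faces. A *frame* is the image of $T^2$ under an ambient isotopy fixing $T^1\cup\partial X$, with its faces transverse to $G$. Call a frame *positive* if some component of the intersection of $G$ with a face is the trace of a positive test disc. Define *negative* frames likewise. Positive frames exist, because a positive loop disc can be shrunk and moved into an interior face by an isotopy supported in $Y$.

Fix a negative loop disc $D$. **Choose a positive frame $\Sigma$, transverse to $D$, that meets $D$ in the fewest components.** By tightness, $\Sigma\cap D\ne\emptyset$. Take an innermost circle or outermost arc $\gamma$ in $D$, cutting off a disc $\delta\subset D$ whose interior misses $\Sigma$. Let $\sigma$ be the face containing $\gamma$.

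Push every interior face slightly off itself, keeping its edges fixed, and pushing $\sigma$ towards $\delta$. Trim $\delta$ so that $\gamma$ lies on the new copy of $\sigma$. Then modify that copy as follows.

* If $\gamma$ is an arc, push the face across $\delta$.
* If $\gamma$ is a circle, replace the disc it bounds in the face by $\delta$, and push off $D$. This is an isotopy of the frame: the two discs bound a ball in $Y$, and the rest of the frame lies outside that ball because it is connected to $T^1$.

We obtain a frame $\Sigma'$ that meets $D$ in fewer components, so $\Sigma'$ is not positive. Also $\Sigma'\cap\Sigma\cap Y=\emptyset$. Since $\Sigma$ is positive, tightness shows that $\Sigma'$ is not negative. Replacing $G$ by an equivalent position, we may therefore assume that $T^2$ is neither positive nor negative.

Suppose $G$ meets a face in a circle. An innermost circle bounds a disc in the face. That disc is not a loop disc, so the circle also bounds a disc in $G^\circ$. Swap the discs and push off the face. This equivalence deletes some circles of intersection and fixes all the other arcs and circles. So $T^2$ is still neither positive nor negative.

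Repeat until no circles remain. If there were now a non-normal arc, an outermost one would cut off an edge disc from its face, which is impossible. ∎

From now on, $G$ is tight and meets the faces only in normal arcs. We show that it is already almost normal. Call a test disc *local* if it lies in one tetrahedron and misses the boundary of that tetrahedron, except along its base if it has one.

**Lemma 3.** *There are local test discs of both signs.*

*Proof.* Among loop discs of a given sign transverse to $T^2$, choose $D$ meeting $T^2$ in the fewest components. If there are none, $D$ is local.

Otherwise, consider the components within a face. None is a circle, or an arc with both ends on the same normal arc of $G$. For an innermost or outermost such component would cut off a disc in the face, and surgery along that disc would reduce the number of components.

Take an outermost subdisc $\delta$ of $D$, cut off by an arc $\gamma$. The arc $\gamma$ joins two different normal arcs in a face, and its interior misses $G$. Two normal arcs bordering the same region of a triangle are joined by a subarc of an edge in the boundary of that region. So $\gamma$ is parallel to such a subarc, across a rectangle whose other two sides lie in $G$ and whose interior misses $G$. The union of $\delta$ and this rectangle, pushed into the tetrahedron containing $\delta$, is a local edge disc of the given sign. ∎

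## 5. The tetrahedra

For a tetrahedron $\Delta$, call the components of $G\cap\Delta$ *pieces*, and the components of $G\cap\partial\Delta$ *rims*. Every piece has a rim, since $G$ is connected and does not lie in a ball in $\operatorname{int}X$. A rim is *special* if its piece is not a disc.

A *return* of a rim $c$ is a subarc of an edge of $\Delta$ with both ends on $c$ and interior disjoint from $G$. It cuts one of the two discs of $\partial\Delta$ bounded by $c$ into two discs, which we call its *halves*. We need two observations.

**(R)** *If two points of an edge lie on the same rim, the arc between them contains a return of some rim.*

Indeed, take a closest such pair of points in that arc. By the Jordan curve theorem, any other rim passing between them would do so twice, giving a closer pair.

**(P)** *Let $Q\subset\partial\Delta$ be either a disc bounded by a special rim or a half of a return. Suppose its interior contains no special rim. Then there is a local test disc $Q'$ whose trace is parallel to $\partial Q\cap G$ and as close to it as we wish. It lies on the side of $G$ on which $Q$ starts.*

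To construct $Q'$, push $Q$ into a collar of $\partial\Delta$ in which $G$ is a product, keeping the return fixed if there is one. The interior of the resulting disc meets $G$ only in circles lying in disc pieces. Remove these by cut and paste, always using a circle innermost in its piece.

For a half, the result is an edge disc. For a special rim, it is a loop disc. Indeed, a disc in $G^\circ$ bounded by its trace would miss $T^2$, since every normal arc ends on $T^1$. The piece would then be a disc.

**Lemma 4.** *$G$ is almost normal.*

*Proof.* **Case 1: every piece is a disc.**

The two discs of Lemma 3 must be edge discs. Their traces meet in $G^\circ$, so they lie in the same piece. Let $c\subset\partial\Delta$ be its rim. The two bases $\beta_+,\beta_-$ are returns on opposite sides of $c$.

No other rim has a return, since (P) would give a test disc whose trace misses both of these traces in $G^\circ$. By (R), all pieces in the other tetrahedra are normal discs.

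Suppose $c$ meets an edge at least three times, and let $x,y,z$ be consecutive points of $c$ along it. Any other rim crossing $[x,y]$ or $[y,z]$ would cross it twice. By (R), that would give a return of a rim other than $c$. So $[x,y]$ and $[y,z]$ are returns, on opposite sides of $G$. Apply (P) to them, using the arc of $c$ from $x$ to $y$ that avoids $z$, and the arc from $y$ to $z$ that avoids $x$. The two traces meet only at $y$, contradicting tightness.

Thus $c$ meets each edge at most twice. So $c$ separates $\beta_+$ from both vertices of the edge containing it, and likewise for $\beta_-$. These two edges are therefore opposite edges of $\Delta$. Each of the other four edges joins the two sides of $c$, and so meets $c$ exactly once. Hence $c$ bounds an octagon.

The complement of $c\cup\beta_+\cup\beta_-$ in $\partial\Delta$ consists of four discs, each meeting only the three edges at one vertex. So all the other pieces in $\Delta$ are normal triangles.

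**Case 2: some piece is not a disc.**

A *cap* is a disc in the boundary of a tetrahedron that is bounded by a special rim and contains no other special rim. Each side of a special rim contains a cap. By (P), each cap gives a local loop disc whose trace can be made to miss any given closed curve in $G\setminus T^2$.

By symmetry, assume that some cap gives a positive disc. Tightness then implies:
$$\text{there is no negative local loop disc.}\tag{$*$}$$
So all caps give positive discs. In particular, different caps have different boundaries.

By Lemma 3 there is a negative local edge disc $E$. Let $\Delta$ be its tetrahedron, $\alpha$ its trace and $\beta$ its base. By (P) and tightness, $\alpha$ has an end on the boundary of every cap. So there are exactly two caps altogether, both in $\partial\Delta$, and $\beta$ joins their boundaries $c_1,c_2$.

Any further special rim would separate the two caps, and so would cross the interior of $\beta$. This is impossible. Thus the piece $P$ containing $\alpha$ has boundary $c_1\cup c_2$, and every other piece is a disc.

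*The piece $P$ is two discs joined by an edge-parallel tube.* Let $N$ be a small regular neighbourhood of $\partial\Delta\cup E$ in $\Delta$. Then $P\cap N$ is a pair of pants. The frontier of $N$ is a sphere meeting $P$ in a single circle $\gamma$. One of the two discs that $\gamma$ bounds on this sphere starts on the negative side of $G$. Remove its intersections with the disc pieces, as in (P). By $(*)$, the result is not a loop disc, so $\gamma$ bounds a disc in $G^\circ$. That disc misses $T^2$, so it is the closure of $P\setminus N$. Hence $P$ is an annulus.

Let $C$ be the positive loop disc given by the cap of $c_1$. Its trace is a core of $P$, and we may take it to cross $\alpha$ once. Compressing $P$ along $C$ gives two discs, bounded by $c_1$ and $c_2$. We recover $P$ by joining them with a tube whose meridian disc is $C$. The disc $E$ runs once along this tube, and so shows that the tube is parallel to $\beta$.

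*Every rim meets each edge at most once.* Otherwise, by (R), some rim $c$ has a return $\beta'$. It is not $\beta$, which joins different rims. The set
$$Z=(c_1\cup\beta\cup c_2)\setminus c$$
is connected and misses $c\cup\beta'$. So some half $Q$ of $\beta'$ misses $Z$, and (P) gives an edge disc $Q'$. There are three possibilities.

* If $c\ne c_1,c_2$, the trace of $Q'$ lies in a piece other than $P$. It misses the traces of both $C$ and $E$ in $G^\circ$.
* If $c=c_i$ and $\beta'$ is on the negative side, take the trace of $Q'$ close enough to $c_i$ to miss $\partial C$.
* If $c=c_i$ and $\beta'$ is on the positive side, both halves lie in the cap and miss $Z$. Choose $Q$ so that the arc $Q\cap c_i$ has no end of $\alpha$ in its interior. Then the trace of $Q'$ can be taken to miss $\alpha$ in $G^\circ$.

Each possibility contradicts tightness. So $P$ is two normal discs joined by an edge-parallel tube, and every other piece is a normal disc. ∎

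Lemmas 1–4 prove Theorem B.

## 6. Proof of Theorem A

We may assume $b\ge1$. Take a simplicial triangulation of $M_K$ whose 1-skeleton contains $b$ disjoint meridians $m_1,\dots,m_b\subset\partial M_K$. Let $T$ be its barycentric subdivision.

The union $L=\bigcup m_i$ is a full subcomplex of $T$, so it meets each tetrahedron in the empty set, one vertex or one edge. The frontier of a small regular neighbourhood of $L$ therefore consists of normal annuli $A_1,\dots,A_b$, whose union meets each edge at most once. Their boundaries are $2b$ meridians.

Let $S$ be a bridge surface with $n\le b$ bridges such that $F=S_K$ is weakly incompressible. After a proper isotopy, $\partial F$ consists of $2n$ of these meridians. The surface $F$ is connected and separating. It has nonempty boundary, so it does not lie in a ball in $\operatorname{int}M_K$.

Wilson does not count a disc as a compressing disc if its boundary is parallel to a component of $\partial F$. This makes no difference. Such a disc would give a sphere in one of the handlebodies that $K$ crosses exactly once, which is impossible.

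Suppose first that $F$ is not an annulus. In either handlebody, take a disc of parallelism between one arc of $K$ and $S$, disjoint from the other arcs. The frontier of its neighbourhood is a disc whose boundary encloses exactly two points of $K\cap S$. This boundary is essential in $F$, because $S$ is not a sphere meeting $K$ in just two points. So $F$ compresses on both sides and is strongly irreducible. Theorem B now applies.

Suppose instead that $F$ is an annulus. Each side is then the exterior of a trivial arc in a ball. So $F$ is boundary-parallel, and is properly isotopic to $A_1$. Some edge of $T$ joins a vertex of $m_1$ to the barycentre $u$ of an original tetrahedron. Join $A_1$ to a small normal sphere around $u$ by a tube parallel to this edge. The result is almost normal and is isotopic to $A_1$, hence to $F$. ∎
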